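\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\tm}{\tilde{m}}
\newcommand{\tV}{\tilde{V}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\Rid}{R_{\mathrm{id}}}
\newcommand{\Rtr}{R_{\mathrm{tr}}}
\newcommand{\Eid}{E_{\mathrm{id}}}
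\newcommand{\Eue}{E_{\mathrm{ue}}}
\newcommand{\Esp}{E_{\mathrm{sp}}}
\newcommand{\Er}{E_{\mathrm{r}}}
\newcommand{\Em}{E_{\min}}

\begin{document}
\title{The Reliability Function of Identification via Channels\\
Equals the Optimal Undetected--Error Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the trade--off, open since the work of Ahlswede and Dueck, between the
rate $R$ of an identification code and the exponents $E_1$ and $E_2$ of missed
and false identification. For every discrete memoryless channel and every
positive rate, the best $E_1$ that is compatible with a vanishing probability of
false identification is shown to equal the best undetected--error exponent of
ordinary transmission with an erasure option. For arbitrary $(E_1,E_2)$, the
same transmission problem determines the best identification rate to within
$2\min\{E_1,E_2\}$. The converse is a non--asymptotic construction that turns
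any identification code into a code with an erasure option. It follows that the
sphere--packing exponent attained by Ahlswede and Dueck is strictly suboptimal
at all rates between $R_\infty$ and the capacity $C$. For channels with positive
transition probabilities, we find the first--order shape of the entire region
near capacity: $C-R\sim E_1+2E_2+\sqrt{2\sigma^2\min\{E_1,E_2\}}$, where
$\sigma^2$ is the channel dispersion. In particular, the reliability function of
identification vanishes linearly at capacity. For the binary symmetric channel,
we determine it at zero rate, and at all rates in the very noisy limit.
\end{abstract}

\section{Introduction}

In their 1989 article \cite{AD89}, Ahlswede and Dueck considered a receiver that
only has to decide whether one particular message, unknown to the transmitter,
is the one that was sent. They showed that $n$ uses of a discrete memoryless
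channel (DMC) then support about $\exp\{e^{nR}\}$ messages, for every $R$ below
the Shannon capacity $C$. The strong converse is due to Han and Verd\'u
\cite{HV92}, \cite{HV93}. Later work includes non--asymptotic bounds
\cite{Hayashi06}, the exponential strong converse \cite{Oohama13},
second--order asymptotics \cite{Watanabe22} and explicit constructions
\cite{VW93}, \cite{GKSS21}. The converse techniques are surveyed in
\cite{survey}.

An identification (ID) code makes errors of two kinds: the receiver may miss its
own message, or it may falsely accept another one. The problem of finding the
achievable triples $(R,E_1,E_2)$, where $E_1$ and $E_2$ are the exponents of
these two errors, was taken up already in \cite{AD89}. It was shown there that
$E_1=\Esp(R+2E_2)$ is achievable, $\Esp$ being the sphere--packing exponent, and
that $R+2E_2\le C$ is necessary whenever $E_1>0$. These bounds meet as
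$E_1\to0$. At the opposite extreme, Ahlswede, Cai and Zhang \cite{ACZ96} proved
that if no misses are allowed at all, the ID capacity becomes the
zero--undetected--error capacity. For a channel without zero entries, that
capacity is zero. We are not aware of a published converse that depends on the
value of a finite $E_1$.

In this paper we treat the whole range between these two extremes. The main
result relates it to Forney's problem of decoding with an erasure option
\cite{Forney68}. Let us call the best $E_1$ at rate $R$, subject to a vanishing
probability of false identification, the {\it reliability function of
identification}. Our findings are the following.
\begin{enumerate}
\item For every DMC, the reliability function of identification equals the
optimal undetected--error exponent of transmission with a vanishing erasure
probability. For general $(E_1,E_2)$, the best ID rate is given by the
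corresponding transmission rate minus $2E_2$, up to a gap of at most
$2\min\{E_1,E_2\}$.
\item The exponent of \cite{AD89} can be strictly improved on every DMC, at
every rate between $R_\infty$ and $C$.
\item For channels with positive entries, we obtain matching single--letter
bounds to first order as $(E_1,E_2)\to(0,0)$, along any path.
\item For the binary symmetric channel (BSC), we give explicit bounds at all
rates, which meet at zero rate and in the very noisy limit. We also show that a
formula valid for all BSCs would determine the asymptotic rate--distance
trade--off of binary codes.
\end{enumerate}

The paper is organized as follows. Section \ref{nab} contains the definitions
and the known results that we use. In Section \ref{mrd}, the results are stated
and discussed, along with what remains open. Section \ref{proofs} contains the
proofs.

\section{Notation and Background}
\label{nab}

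\subsection{Notation}

We use capital letters for random variables, bold letters for vectors, and
calligraphic letters for sets. Logarithms are natural, $h(\cdot)$ is the binary
entropy function, $\calI\{\cdot\}$ is an indicator, and $[a]_+=\max\{a,0\}$. For
an input distribution $P$ and a channel $V$, we write $PV$ for the output
distribution, $H(V|P)$ for the conditional output entropy, $I(P,V)$ for the
mutual information, and
$D(V\|W|P)=\sum_xP(x)D(V(\cdot|x)\|W(\cdot|x))$.

The DMC $W$ has finite alphabets $\calX$ and $\calY$ and capacity $C>0$. For
$\bx\in\calX^n$ and $\calD\subseteq\calY^n$, we set
$W(\by|\bx)=\prod_iW(y_i|x_i)$ and $W(\calD|\bx)=\sum_{\by\in\calD}W(\by|\bx)$.
The channel is called {\it positive} if $w=\min_{x,y}W(y|x)>0$.

\subsection{Background}

An $(n,N,\lambda_1,\lambda_2)$ {\it ID code} consists of distributions $Q_i$ on
$\calX^n$ and sets $\calD_i\subseteq\calY^n$, $i=1,\ldots,N$, such that
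\begin{equation}
\sum_{\bx}Q_i(\bx)W(\calD_i^c|\bx)\le\lambda_1,\qquad
\sum_{\bx}Q_j(\bx)W(\calD_i|\bx)\le\lambda_2
\end{equation}
for all $i$ and all $j\ne i$. For $R>0$ and $E_1,E_2\ge0$, the triple
$(R,E_1,E_2)$ is {\it ID--achievable} if there is a sequence of such codes with
$\lambda_1\to0$, $\lambda_2\to0$, and
\begin{equation}
\liminf_{n\to\infty}\frac{\ln\ln N}{n}\ge R,\qquad
\liminf_{n\to\infty}\frac{1}{n}\ln\frac{1}{\lambda_k}\ge E_k,\quad k=1,2.
\end{equation}

An $(n,M,u,\epsilon)$ {\it transmission code} consists of codewords
$\bx_1,\ldots,\bx_M\in\calX^n$ and a decoder $\phi:\calY^n\to\{0,1,\ldots,M\}$,
where $0$ means an erasure. For a uniformly distributed message $m$, it is
required that
\begin{equation}
\Pr\{\phi(\bY)\notin\{0,m\}\}\le u,\qquad \Pr\{\phi(\bY)\ne m\}\le\epsilon.
\end{equation}
These are the probabilities of {\it undetected error} and {\it total error}. The
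triple $(R,E,F)$ is {\it T--achievable} if there is a sequence of such codes
with $u\to0$, $\epsilon\to0$, and
\begin{equation}
\liminf_{n\to\infty}\frac{\ln M}{n}\ge R,\qquad
\liminf_{n\to\infty}\frac{1}{n}\ln\frac{1}{u}\ge E,\qquad
\liminf_{n\to\infty}\frac{1}{n}\ln\frac{1}{\epsilon}\ge F.
\end{equation}
By Markov's inequality, at least $M/2$ of the messages have conditional
undetected and total error probabilities at most $4u$ and $4\epsilon$. We refer
to keeping only these messages as {\it expurgation}.

Let $\Rid(E_1,E_2)$ and $\Rtr(E,F)$ be the suprema of the achievable rates in
the two problems (zero if there are none), and let
\begin{align}
\Eid(R)&=\sup\{E_1:\ (R,E_1,0)\mbox{ is ID--achievable}\},\\
\Eue(R)&=\sup\{E:\ (R,E,0)\mbox{ is T--achievable}\}.
\end{align}
Thus $\Eid$ is the reliability function of identification, and $\Eue$ is the
best exponent, over all codes, of Forney's decision--feedback scheme.

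The sphere--packing exponent is
\begin{equation}
\label{esp}
\Esp(R)=\max_P\min_{\{V:\ I(P,V)\le R\}}D(V\|W|P).
\end{equation}
We denote by $R_\infty$ the infimum of the rates at which it is finite, and by
$\psi(E)=\min\{R\ge0:\ \Esp(R)\le E\}$ its inverse. The known bounds on the ID
exponents are as follows.

\begin{theorem}[{\cite[Theorem 2]{AD89}}]
\label{thm-ad}
Let $R>0$ and $E_2>0$. If $R_\infty<R+2E_2<C$, then $(R,\Esp(R+2E_2),E_2)$ is
ID--achievable. If $E_1>0$ and $R+2E_2>C$, then $(R,E_1,E_2)$ is not
ID--achievable.
\end{theorem}

Let $E_0(\rho,P)=-\ln\sum_y[\sum_xP(x)W^{1/(1+\rho)}(y|x)]^{1+\rho}$ be
Gallager's function, and let
$\Er(R)=\max_P\max_{0\le\rho\le1}[E_0(\rho,P)-\rho R]$. The proof of the main
theorem is self--contained. For its consequences, we use four standard facts.
\begin{enumerate}
\item[(F1)] For $R_\infty<R<C$, we have
$0<\Esp(R)=\max_P\max_{\rho\ge0}[E_0(\rho,P)-\rho R]$. Also,
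$E_0(\rho,P)\le\rho I(P,W)$ \cite{Gallager68}, \cite{CK11}.
\item[(F2)] If $T\ge0$ and $R+T<C$, then $(R,\Er(R+T)+T,\Er(R+T))$ is
T--achievable. This follows from \cite[Theorem 2]{Forney68} with the choice
$s=\rho/(1+\rho)$.
\item[(F3)] Let $W$ be positive, and let $\sigma^2$ be the smallest variance of
$\ln[W(Y|X)/PW(Y)]$ over all capacity--achieving $P$. Then $\sigma^2>0$, $\Esp$
is continuous and strictly decreasing on $(0,C]$, it coincides with $\Er$ on an
interval below $C$, and $\Esp(R)=(1+o(1))(C-R)^2/(2\sigma^2)$ as $R\uparrow C$
\cite{Gallager68}, \cite{AW14}.
\item[(F4)] Over a DMC $V$, the average probability of correct decoding tends to
zero if the rate stays above the capacity of $V$ by a positive constant. If all
codewords have a common type $P_n\to P$, the same holds with $I(P,V)$ in place
of the capacity \cite{DK79}, \cite{CK11}.
\end{enumerate}

\section{Main Results and Discussion}
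\label{mrd}

\subsection{Main Results}

Throughout, $\Em=\min\{E_1,E_2\}$. The central result is the next theorem.

\begin{theorem}
\label{thm-main}
Let $W$ be any DMC, and let $R>0$ and $E_1,E_2\ge0$.
\begin{enumerate}
\item[(a)] If $(R+2E_2,E_1,\Em)$ is T--achievable, then $(R,E_1,E_2)$ is
ID--achievable.
\item[(b)] If $(R,E_1,E_2)$ is ID--achievable, then $(R+2E_2-2F,E_1,F)$ is
T--achievable for every $F\in[0,\Em]$.
\end{enumerate}
Consequently,
\begin{equation}
\label{equality}
\Eid(R)=\Eue(R),\qquad 0<R<C,
\end{equation}
and for all $E_1,E_2\ge0$,
\begin{equation}
\label{sandwich}
[\Rtr(E_1,\Em)-2E_2]_+\le\Rid(E_1,E_2)\le[\Rtr(E_1,\Em)-2E_2+2\Em]_+.
\end{equation}
\end{theorem}

The remaining theorems give single--letter consequences.

\begin{theorem}
\label{thm-strict}
For every DMC and $0<R<C$,
\begin{equation}
\label{dual}
\Eid(R)\ge\sup_P\sup_{\rho\ge0}\left\{\sum_{x,y}P(x)W(y|x)
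\ln\frac{W(y|x)}{\left[\sum_{x'}P(x')W^{1/(1+\rho)}(y|x')\right]^{1+\rho}}
-(1+\rho)R\right\}.
\end{equation}
In particular, $\Eid(R)>\Esp(R)$ for all $R_\infty<R<C$.
\end{theorem}

\begin{theorem}
\label{thm-cap}
Let $W$ be positive. There is a constant $c$, depending only on $W$, such that
for all sufficiently small $E_1,E_2\ge0$,
\begin{equation}
\label{nearcap}
0\le\Rid(E_1,E_2)-[\psi(\Em)-E_1-2E_2]\le c\,(\Em+E_1^2).
\end{equation}
Therefore, as $(E_1,E_2)\to(0,0)$ in any manner,
\begin{equation}
\label{firstorder}
C-\Rid(E_1,E_2)=(1+o(1))\left(E_1+2E_2+\sqrt{2\sigma^2\min\{E_1,E_2\}}\right).
\end{equation}
\end{theorem}

For the last theorem, let $d^*(R)$ be the supremum of
$\liminf_nd_{\min}/n$ over all sequences of binary codes with
$\liminf_n\frac1n\ln M\ge R$, where $d_{\min}$ is the minimum Hamming distance.

\begin{theorem}
\label{thm-bsc}
Let $W$ be a BSC with crossover probability $p\in(0,\frac12)$. For $0<R<C$, let
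$\delta\in(p,\frac12)$ be the solution of $R=\ln2-h(\delta)$. Then
\begin{equation}
\label{bsc}
(\delta-p)\ln\frac{1-p}{p}\le\Eid(R)\le2(1-\delta)(\delta-p)\ln\frac{1-p}{p}.
\end{equation}
Moreover, for every fixed $R\in(0,\ln2)$,
\begin{equation}
\label{lownoise}
\lim_{p\to0}\frac{\Eid(R)}{\ln(1/p)}=d^*(R).
\end{equation}
\end{theorem}

\subsection{Discussion}

We first explain why the sphere--packing exponent can be exceeded. Suppose that
a receiver accepts only when the output resembles one of its own codewords. Then
a miss occurs as soon as the noise is strong enough to hide the transmitted
codeword, and the exponent of this event is $\Esp$. In the scheme behind Theorem
\ref{thm-main}(a), all messages draw their codewords from one transmission code.
When $E_1\ge E_2$, the receiver rejects only if it confidently decodes a
codeword that is not its own, so an erasure counts as an acceptance. A miss now
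requires noise that makes some other codeword look like the transmitted one, and
this is less likely. The idea of using an erasure code in this way appears in
\cite{ACZ96} for $\lambda_1=0$, and the use of subsets of a common code goes
back to \cite{AD89}. The right--hand side of (\ref{dual}) is Forney's
decision--feedback exponent \cite{Forney68}.

The main contribution is part (b), which says that for $E_2=0$ no ID code can do
better than this scheme. The difficulty is that an ID code comes with binary
tests only. Its distributions $Q_i$ may be spread over far more than $e^{nC}$
inputs, and there need be no decodable code underneath. Resolvability converses
\cite{HV92}, \cite{HV93} replace $Q_i$ by a finite sample and count the possible
samples. We use the same count for another purpose. If the samples are small
enough, most of them are shared by at least two messages. The test of the second
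message then accepts every input in the sample, but rejects almost all the rest
of $Q_i$. A majority vote over these tests gives a decoder that keeps the miss
probability up to a constant factor.

Both extremes mentioned in the Introduction are special cases. Since
$\Rtr(0,0)=C$, eq.\ (\ref{sandwich}) gives $\Rid(0,E_2)=[C-2E_2]_+$. This is the
converse in Theorem \ref{thm-ad}, without the assumption that $\lambda_1$ decays
exponentially. Lemmas \ref{lem-conv} and \ref{lem-dir} below match $\lambda_1=0$
with $u=0$, and so they also give the theorem of \cite{ACZ96}. In between, the
choice $F=0$ in part (b) yields $R+2E_2\le\Rtr(E_1,0)$.

The three terms in (\ref{firstorder}) have different origins. The term $2E_2$
pays for the overlaps between messages, and it is present even on a noiseless
channel. The square--root term pays for atypically strong noise. The receiver
can always resolve such noise in favor of the error that it cares about less, so
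only the smaller exponent appears there. The term $E_1$ is the price of the
confidence needed for a rejection. Setting $E_2=0$ in (\ref{nearcap}) gives
\begin{equation}
\Eid(R)=C-R+O\big((C-R)^2\big),
\end{equation}
whereas the exponent in Theorem \ref{thm-ad} is only of order $(C-R)^2$. For the
BSC with $p=0.1$ at a rate of about half a bit ($\delta=0.11$), we have
$\Esp(R)\approx0.00054$, while $\Eid(R)\ge0.0219$.

The two sides of (\ref{bsc}) differ by the factor $2(1-\delta)$, which tends to
one as $R\to0$. Hence $\Eid(0^+)=(\frac12-p)\ln\frac{1-p}{p}$. Since $\delta>p$,
this factor also tends to one uniformly in $R$ as $p\to\frac12$. Thus, on the
very noisy BSC,
\begin{equation}
\Eid(R)=(1+o(1))\cdot2C\left(1-\sqrt{R/C}\right),\qquad 0<R<C,
\end{equation}
to be compared with $\Esp(R)=(1+o(1))\,C(1-\sqrt{R/C})^2$.

Two questions are not settled here. First, when both exponents are positive,
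(\ref{sandwich}) leaves a gap of at most $2\Em$. For positive channels this is
negligible near capacity, but it need not be so elsewhere. Second, the identity
(\ref{equality}) is exact but operational, and we do not give a single--letter
formula at all rates. By (\ref{lownoise}), such a formula for all BSCs would
decide whether the binary Gilbert--Varshamov bound is asymptotically tight.
Indeed, as $p\to0$, the two sides of (\ref{bsc}) become the Gilbert--Varshamov
bound $\delta$ and the Elias bound $2\delta(1-\delta)$.

\section{Proofs}
\label{proofs}

\subsection{Proof of Theorem \ref{thm-main}}

The proof rests on two non--asymptotic lemmas, neither of which uses the
memorylessness of the channel.

\begin{lemma}
\label{lem-conv}
Suppose that an $(n,N,\lambda_1,\lambda_2)$ ID code exists, and let $\ell\ge1$ be
an integer with $|\calX|^{n\ell}\le N\lambda_2$. Then for every integer $K\ge1$,
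there exists an
\[
(n,\ \ell K^2,\ 6\lambda_1,\ 6\lambda_1+27K\lambda_2)
\]
transmission code.
\end{lemma}

\noindent{\it Proof.}
{\it Step 1: Good inputs.} Let
$\calA_i=\{\bx:\ W(\calD_i^c|\bx)\le2\lambda_1\}$. By Markov's inequality,
$Q_i(\calA_i)\ge\frac12$. From now on, $Q_i$ denotes the original distribution
conditioned on $\calA_i$, and $\mu_i$ is the output distribution that it
induces. Conditioning at most doubles each probability, so
\begin{equation}
\label{cross}
\mu_j(\calD_i)\le2\lambda_2,\qquad i\ne j.
\end{equation}

{\it Step 2: A test for every sample.} Fix $j$ and a tuple
$\bs\in\calA_j^\ell$ of $\ell$ input vectors. If $\bs\in\calA_i^\ell$ for some
$i\ne j$, let $\calB_j(\bs)=\calD_i$ for the smallest such $i$. Otherwise, call
$\bs$ {\it private} to $j$, and let $\calB_j(\bs)=\calY^n$. In both cases,
\begin{equation}
\label{miss}
W(\calB_j(\bs)^c|\bx)\le2\lambda_1\qquad\mbox{for every component $\bx$ of $\bs$}.
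\end{equation}
Let $\bS$ consist of $\ell$ independent draws from $Q_j$, and let $\pi_j$ be the
probability that $\bS$ is private to $j$. A tuple is private to at most one
message, and there are only $|\calX|^{n\ell}$ tuples. Therefore,
\begin{equation}
\label{private}
\frac1N\sum_{j=1}^N\pi_j\le\frac{|\calX|^{n\ell}}{N}\le\lambda_2.
\end{equation}
Also, by (\ref{cross}),
\begin{equation}
\label{fire}
\sum_{\by}\mu_j(\by)\Pr\{\by\in\calB_j(\bS)\}=\bE\{\mu_j(\calB_j(\bS))\}
\le2\lambda_2+\pi_j.
\end{equation}

{\it Step 3: Lists by a majority vote.} For $\bx\in\calA_j$, let $\bS^{r,\bx}$
be the tuple $\bS$ with its $r$--th component replaced by $\bx$. Define
\begin{equation}
f_j(\bx,\by)=\frac1\ell\sum_{r=1}^\ell\Pr\{\by\in\calB_j(\bS^{r,\bx})\},\qquad
\calL_j(\by)=\left\{\bx\in\calA_j:\ f_j(\bx,\by)\ge\tfrac12\right\}.
\end{equation}
By (\ref{miss}), $\sum_{\by}W(\by|\bx)[1-f_j(\bx,\by)]\le2\lambda_1$. Markov's
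inequality then gives
\begin{equation}
\label{listmiss}
W(\{\by:\ \bx\notin\calL_j(\by)\}|\bx)\le4\lambda_1,\qquad\bx\in\calA_j.
\end{equation}

We next show that the lists are small. Fix $\by$, and let $G$ be the number of
components of $\bS$ that belong to $\calL_j(\by)$. Then $G$ is binomial with mean
$a=\ell Q_j(\calL_j(\by))$, so $\bE\{G^2\}\le a+a^2$. Conditioning on one
component at a time,
\begin{equation}
\bE\big\{G\cdot\calI\{\by\in\calB_j(\bS)\}\big\}
=\ell\sum_{\bx\in\calL_j(\by)}Q_j(\bx)f_j(\bx,\by)\ge\frac a2.
\end{equation}
By the Cauchy--Schwarz inequality (the case $a=0$ being trivial),
\begin{equation}
\Pr\{\by\in\calB_j(\bS)\}\ge\frac{a}{4(1+a)}\ge\frac{\min\{1,a\}}{8}.
\end{equation}
Combining this with (\ref{fire}) and (\ref{private}), we obtain
\begin{equation}
\label{listsize}
\frac1N\sum_{j=1}^N\sum_{\by}\mu_j(\by)\min\{1,\ell Q_j(\calL_j(\by))\}
\le24\lambda_2.
\end{equation}

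{\it Step 4: The code.} Draw $J_1,\ldots,J_K$ independently and uniformly from
$\{1,\ldots,N\}$. Given these, draw independent codewords
$\bX_{k,r}\sim Q_{J_k}$ for $k=1,\ldots,K$ and $r=1,\ldots,\ell K$. The messages
are the $\ell K^2$ pairs $(k,r)$. Given $\by$, call $(k,r)$ a {\it candidate} if
\begin{equation}
\by\in\calD_{J_k}\qquad\mbox{and}\qquad\bX_{k,r}\in\calL_{J_k}(\by).
\end{equation}
The decoder outputs the candidate if there is exactly one, and erases otherwise.

Let $(k,r)$ be sent. For every realization of the code,
$\bX_{k,r}\in\calA_{J_k}$. By the definition of this set and by
(\ref{listmiss}), the probability that $(k,r)$ is not a candidate is at most
$6\lambda_1$. An undetected error can occur only in this event. Thus the
undetected error probability of {\it every} realization is at most $6\lambda_1$.

It remains to bound the ensemble probability that another message is a
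candidate. For $k'\ne k$, the index $J_{k'}$ is independent of $(J_k,\bY)$, and
$\bY\sim\mu_{J_k}$ given $J_k$. Hence, by (\ref{cross}) and $N\lambda_2\ge1$,
\begin{equation}
\Pr\{\bY\in\calD_{J_{k'}}\mbox{ for some }k'\ne k\}
\le K\left(2\lambda_2+\frac1N\right)\le3K\lambda_2.
\end{equation}
Given $J_k=j$ and $\bY=\by$, the codewords $\bX_{k,r'}$, $r'\ne r$, are still
distributed according to $Q_j$. The probability that at least one of them
belongs to $\calL_j(\by)$ is therefore at most
\begin{equation}
\min\{1,\ell KQ_j(\calL_j(\by))\}\le K\min\{1,\ell Q_j(\calL_j(\by))\}.
\end{equation}
By (\ref{listsize}), the average of this bound is at most $24K\lambda_2$. The
ensemble average of the total error probability is thus at most
$6\lambda_1+27K\lambda_2$, and some realization does at least as well.
\hfill$\Box$

\medskip
The second lemma adapts the subset construction of \cite{AD89} to a decoder with
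an erasure option.

\begin{lemma}
\label{lem-dir}
Suppose that an $(n,M,u,\epsilon)$ transmission code exists, and let
$\theta\in(0,1]$ satisfy $\theta^2M\ge4$. Then, for some $N$ with
$\ln N\ge2\theta^2M-8$, there exist both an $(n,N,4u,8\theta+4\epsilon)$ ID code
and an $(n,N,4\epsilon,8\theta)$ ID code.
\end{lemma}

\noindent{\it Proof.}
Let $\calM$ be the set of messages that survive expurgation, and keep the
decoder $\phi$ unchanged. Let $k=\lfloor\theta|\calM|\rfloor$ and
$N_0=\lfloor e^{4\theta k}/4\rfloor$. Note that $4\theta k\ge2\theta^2M-4\ge4$.
Draw messages $m_{i,r}$, for $i=1,\ldots,N_0$ and $r=1,\ldots,k$, independently
and uniformly from $\calM$. Define
\begin{equation}
\calD_i=\{\by:\ \phi(\by)\in\{m_{i,1},\ldots,m_{i,k}\}\},\qquad
g_i(m)=W(\calD_i|\bx_m),
\end{equation}
and let $\bar g_i$ be the average of $g_i$ over $\calM$. Each $\by$ belongs to
$\calD_i$ with probability at most $k/|\calM|\le\theta$. Hence
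$\bar g_i\le2\theta$ with probability at least $\frac12$.

Condition on a choice of $m_{i,1},\ldots,m_{i,k}$ for which $\bar g_i\le2\theta$.
For $j\ne i$, the Chernoff bound and the inequality $e^z\le1+(e-1)z$, valid for
$z\in[0,1]$, give
\begin{equation}
\label{chernoff}
\Pr\left\{\sum_{r=1}^kg_i(m_{j,r})>8\theta k\right\}
\le e^{-8\theta k}[1+2(e-1)\theta]^k\le e^{-4\theta k}.
\end{equation}
Retain the index $i$ if the event in (\ref{chernoff}) occurs for no $j\ne i$.
This happens with probability at least
$\frac12(1-N_0e^{-4\theta k})\ge\frac38$. So in some realization, the number $N$
of retained indices is at least $\frac38N_0\ge\frac{3}{64}e^{4\theta k}$, and
then $\ln N\ge2\theta^2M-8$.

For a retained $i$, let $Q_i$ be the empirical distribution of the codewords of
$m_{i,1},\ldots,m_{i,k}$. With the sets $\calD_i$, a miss implies a total error,
and we obtain $(\lambda_1,\lambda_2)=(4\epsilon,8\theta)$. With the sets
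$\calD_i\cup\phi^{-1}(0)$, a miss implies an undetected error, and we obtain
$(\lambda_1,\lambda_2)=(4u,8\theta+4\epsilon)$. \hfill$\Box$

\medskip
To prove part (a), apply Lemma \ref{lem-dir} with $\theta=e^{-nE_2}/n$. Then
$\theta^2M\ge e^{n(R-o(1))}$. Use the first ID code of the lemma if $E_2\le E_1$,
and the second one if $E_2>E_1$. In either case, both error probabilities
vanish, with exponents at least $E_1$ and $E_2$.

To prove part (b), take a sequence of ID codes that achieves $(R,E_1,E_2)$.
Replacing $\lambda_2$ by $\max\{\lambda_2,e^{-nE_2}/n\}$, we may assume that
$\frac1n\ln\frac{1}{\lambda_2}\to E_2$. Apply Lemma \ref{lem-conv} with
\begin{equation}
\ell=\left\lfloor\frac{\ln(N\lambda_2)}{n\ln|\calX|}\right\rfloor,\qquad
K=\left\lceil\frac{e^{-nF}}{n\lambda_2}\right\rceil.
\end{equation}
Since $R>0$ and $\ln(1/\lambda_2)=O(n)$, we have $\ell\ge e^{n(R-o(1))}$. Since
$F\le E_2$, we have $\frac1n\ln K\to E_2-F$. The resulting rate is therefore at
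least $R+2E_2-2F$. The undetected error probability is at most $6\lambda_1$. The
total error probability is at most $6\lambda_1+27(e^{-nF}/n+\lambda_2)$, which
vanishes with exponent at least $F$.

Eq.\ (\ref{equality}) is the case $E_2=F=0$ of (a) and (b), and
(\ref{sandwich}) follows from (a) and from (b) with $F=\Em$. This proves Theorem
\ref{thm-main}.

\subsection{Proof of Theorem \ref{thm-strict}}

By (\ref{equality}), the bound (\ref{dual}) follows from Forney's lower bound on
$\Eue$ \cite{Forney68}. We include a short derivation. Fix $P$ and $\rho$, let
\[
b(y)=\left[\sum_xP(x)W^{1/(1+\rho)}(y|x)\right]^{1+\rho},
\]
and let $\Phi$ denote the expression in braces in (\ref{dual}). We may assume
that $\Phi>0$. Choose $0<T<\Phi$, and draw $M=\lceil e^{nR}\rceil$ codewords
independently from $P^n$. The decoder outputs $m$ if
\begin{equation}
\label{forney}
W(\by|\bx_m)>e^{nT}\sum_{m'\ne m}W(\by|\bx_{m'}),
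\end{equation}
and erases if there is no such $m$. Summing (\ref{forney}) over the decision
regions shows that $u\le e^{-nT}$ for every code. When $m$ is sent, Markov's
inequality shows that with probability at least $1-1/n$,
\begin{equation}
\sum_{m'\ne m}W(\bY|\bX_{m'})
\le\left[\sum_{m'\ne m}W^{1/(1+\rho)}(\bY|\bX_{m'})\right]^{1+\rho}
\le(nM)^{1+\rho}\prod_{i=1}^nb(Y_i).
\end{equation}
By the law of large numbers and $T<\Phi$, condition (\ref{forney}) then holds
with probability tending to one. This proves (\ref{dual}).

Next, by Jensen's inequality,
\begin{equation}
\Phi=I(P,W)+\sum_yPW(y)\ln\frac{PW(y)}{b(y)}-(1+\rho)R
\ge[E_0(\rho,P)-\rho R]+[I(P,W)-R].
\end{equation}
Let $(\rho,P)$ attain $\Esp(R)$ in (F1). Then $0<\Esp(R)\le\rho[I(P,W)-R]$, so
$I(P,W)>R$, and therefore $\Phi>\Esp(R)$.

\subsection{Proof of Theorem \ref{thm-cap}}

For the lower bound, let $T=E_1-\Em$ and let $R$ be slightly smaller than
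$\psi(\Em)-T$. For small exponents, (F3) gives $\Er(R+T)=\Esp(R+T)>\Em$. By (F2),
$(R,E_1,\Em)$ is T--achievable. Thus $\Rtr(E_1,\Em)\ge\psi(\Em)-E_1$, and the
left inequality of (\ref{nearcap}) follows from (\ref{sandwich}).

The right inequality follows from (\ref{sandwich}) and the next lemma. Its proof
combines Haroutunian's change of channel \cite{Haroutunian68} with a competing
message drawn from a posterior distribution, as in the likelihood decoder
\cite{YAG13}.

\begin{lemma}
\label{lem-cap}
Let $W$ be positive, and let $(R,E,F)$ be T--achievable with $R\ge C/2$ and
$0\le F\le\Esp(C/2)$. Then
\begin{equation}
\label{capconv}
R\le\psi(F)-E+\frac{4F}{w}+\frac{32E^2}{wC^2}.
\end{equation}
\end{lemma}

\noindent{\it Proof.}
{\it Step 1: A change of channel.} Expurgate, keep only the codewords of the
most frequent type $P_n$, and treat decisions in favor of discarded messages as
erasures. The new codes still achieve $(R,E,F)$. We denote their parameters
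again by $M$, $u$ and $\epsilon$, and we pass to a subsequence along which
$P_n\to P$.

If $F=0$, let $V=W$ and $F'=0$. Otherwise, fix $F'\in(0,F)$. In both cases, by
(\ref{esp}), we can take a channel $V$ with
\begin{equation}
\label{V}
D(V\|W|P)\le F',\qquad I(P,V)\le\psi(F').
\end{equation}
The total error probability also vanishes over $V$. For $F=0$ this is the
assumption. For $F>0$, fix $0<\gamma<F-F'$. By Chebyshev's inequality, the
outputs with $V(\by|\bx_m)>e^{n(F'+\gamma)}W(\by|\bx_m)$ have vanishing
probability under $V$, uniformly in $m$. The other outputs contribute at most
$e^{n(F'+\gamma)}\epsilon\to0$.

Let $m$ be a uniform message, and let $\bY$ be the output of $V$ for the input
$\bx_m$. By Fano's inequality,
\begin{equation}
\label{fano}
H(\bY)=I(m;\bY)+nH(V|P_n)\ge n[R+H(V|P_n)-o(1)].
\end{equation}
Since $H(\bY)\le nH(P_nV)$, the number $g=I(P,V)-R$ is non--negative.

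{\it Step 2: A competing message.} Fix $\eta\in(g/I(P,V),1)$. Let $\bU$ be a
vector of i.i.d.\ Bernoulli$(\eta)$ variables, independent of $(m,\bY)$. Let
$\bZ$ be obtained from $\bY$ by erasing the coordinates where $U_i=1$. Draw
$\tm$ from the posterior distribution of $m$ given $\bZ$, conditionally
independently of $(m,\bY)$. Then $(\tm,\bZ)$ has the same distribution as
$(m,\bZ)$.

The channel from $\bx_m$ to $\bZ$ has mutual information $(1-\eta)I(P,V)<R$ under
$P$. By (F4), $\Pr\{\tm=m\}\to0$. Since $\phi(\bY)=m$ with probability tending to
one, the event $\{\phi(\bY)\notin\{0,\tm\}\}$ has probability $1-o(1)$. If
instead $\bY$ were the output of $W$ for the input $\bx_{\tm}$, this event would
have probability at most $u$. The data processing inequality, applied to the
divergence between these two distributions of $(\tm,\bY)$, yields
\begin{equation}
\label{dpi}
(1-o(1))\ln\frac1u-\ln2\le-H(\bY|\tm)-\bE\{\ln W(\bY|\bx_{\tm})\}.
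\end{equation}

{\it Step 3: Single--letterization.} Let $\tau$ be an independent uniform index
in $\{1,\ldots,n\}$, and let $\tX_i$ denote the $i$--th letter of $\bx_{\tm}$.
Because $(\tm,\bZ)$ is distributed like $(m,\bZ)$, the letter $\tX_\tau\sim P_n$
is independent of $U_\tau$, and given $U_\tau=0$ the channel from $\tX_\tau$ to
$Y_\tau$ is $V$. Given $U_\tau=1$, it is some channel $V'$. The output
distribution in that case is still $P_nV$, since $\bY$ is independent of $\bU$.
Hence $H(V'|P_n)\le H(P_nV)$. Let $\tV=(1-\eta)V+\eta V'$ be the overall channel
from $\tX_\tau$ to $Y_\tau$.

By the chain rule and the conditional independence of $\tm$ and $\bY$ given
$\bZ$,
\begin{equation}
H(\bY|\tm)=H(\bZ|\tm)+H(\bY|\bZ)-H(\bU|\bY,\tm).
\end{equation}
We treat the three terms separately, using (\ref{fano}) for the second:
\begin{align}
\tfrac1nH(\bZ|\tm)&=h(\eta)+(1-\eta)H(V|P_n),\\
\tfrac1nH(\bY|\bZ)&=\tfrac1n[H(\bY)+H(\bU)-H(\bZ)]\nonumber\\
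&\ge R+H(V|P_n)-(1-\eta)H(P_nV)-o(1),\\
\tfrac1nH(\bU|\bY,\tm)&\le H(U_\tau|\tX_\tau,Y_\tau)
=H(U_\tau,Y_\tau|\tX_\tau)-H(Y_\tau|\tX_\tau)\nonumber\\
&\le h(\eta)+(1-\eta)H(V|P_n)+\eta H(P_nV)-H(\tV|P_n).
\end{align}
Together, these give $\frac1nH(\bY|\tm)\ge H(\tV|P_n)-g-o(1)$. On the other hand,
\[
-\tfrac1n\bE\{\ln W(\bY|\bx_{\tm})\}=H(\tV|P_n)+D(\tV\|W|P_n).
\]
Substituting into (\ref{dpi}), we find that
\begin{equation}
\label{Ebound}
E\le g+\limsup_{n\to\infty}D(\tV\|W|P_n).
\end{equation}

{\it Step 4: Conclusion.} We bound the divergence by the $\chi^2$ distance and
then apply Pinsker's inequality:
\begin{align}
D(\tV\|W|P_n)&\le\frac1w\sum_xP_n(x)\|\tV(\cdot|x)-W(\cdot|x)\|_1^2\nonumber\\
&\le\frac1w\sum_xP_n(x)\big(\|V(\cdot|x)-W(\cdot|x)\|_1+2\eta\big)^2
\le\frac{4D(V\|W|P_n)+8\eta^2}{w}.
\end{align}
Insert this into (\ref{Ebound}), and let $\eta$ decrease to $g/I(P,V)$, which is
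at most $2g/C$. This gives $E\le g+4F/w+32g^2/(wC^2)$. By (\ref{V}),
$0\le g\le\psi(F')-R$. Let $\Gamma=\psi(F)-R$. Taking $F'\uparrow F$ when $F>0$,
and using the continuity of $\psi$, we conclude that $\Gamma\ge0$ and
\begin{equation}
E\le\Gamma+\frac{4F}{w}+\frac{32\Gamma^2}{wC^2}.
\end{equation}
If $\Gamma\ge E$, then (\ref{capconv}) is immediate. Otherwise, it follows by
replacing $\Gamma^2$ with $E^2$. \hfill$\Box$

\medskip
For small $E$ and $F$, the right--hand side of (\ref{capconv}) exceeds $C/2$, so
it bounds $\Rtr(E,F)$. With $E=E_1$ and $F=\Em$, eq.\ (\ref{sandwich}) now gives
(\ref{nearcap}) with $c=\max\{2+4/w,\ 32/(wC^2)\}$. Finally, (F3) gives
$\psi(\Em)=C-(1+o(1))\sqrt{2\sigma^2\Em}$. Since
$\Em+E_1^2=o(\sqrt{\Em}+E_1)$, eq.\ (\ref{firstorder}) follows.

\subsection{Proof of Theorem \ref{thm-bsc}}

Let $q=1-p$ and $\Lambda=\ln(q/p)$. By (\ref{equality}), we may work with either
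$\Eid$ or $\Eue$.

{\it The lower bound.} In (\ref{dual}), take $P$ uniform, and choose
$\nu=1+\rho$ so that $p^{1/\nu}/(p^{1/\nu}+q^{1/\nu})=\delta$. Then
\[
\ln b(y)=\nu\ln\frac{p^{1/\nu}+q^{1/\nu}}{2}=-\nu R+\delta\ln p+(1-\delta)\ln q.
\]
The expression in braces in (\ref{dual}) is therefore
$-h(p)-\delta\ln p-(1-\delta)\ln q=(\delta-p)\Lambda$.

{\it The upper bound.} Consider transmission codes that achieve $(R,E,0)$, and
fix $t\in(\delta,\frac12)$. Let $m$ be uniform, and let
$Z_i'\sim\mbox{Bernoulli}(t)$ and $B_i\sim\mbox{Bernoulli}(p/t)$, all
independent. Set
\[
Z_i=Z_i'B_i,\qquad\bY=\bx_m\oplus\bZ,\qquad\bY'=\bx_m\oplus\bZ'.
\]
Thus $\bY$ is the output of $W$, and $\bY'$ is the output of a BSC whose
capacity is below $R$. Draw $\tm$ from the posterior of $m$ given $\bY'$,
conditionally independently of everything else. By (F4), the event
$\calF=\{\phi(\bY)=m,\ \tm\ne m\}$ has probability $1-o(1)$. Let
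\begin{equation}
\Delta=\sum_{i=1}^n\calI\{x_{\tm,i}\ne x_{m,i}\}(1-2Z_i),
\end{equation}
so that $W(\bY|\bx_{\tm})/W(\bY|\bx_m)=e^{-\Lambda\Delta}$. Bounding the
conditional probability of each value of $\tm$ by one, and then using Jensen's
inequality, we get
\begin{equation}
\label{jensen}
u\ge\frac1M\sum_m\sum_{\{\by:\ \phi(\by)=m\}}\sum_{m'\ne m}W(\by|\bx_{m'})
\ge\bE\big\{\calI\{\calF\}e^{-\Lambda\Delta}\big\}
\ge\Pr\{\calF\}e^{-\Lambda\bE\{\Delta|\calF\}}.
\end{equation}
Since $|\Delta|\le n$, we have $\bE\{\Delta|\calF\}=\bE\{\Delta\}+o(n)$.

When $x_{\tm,i}\ne x_{m,i}$, exactly one of these two letters differs from
$Y_i'$. As $m$ and $\tm$ are exchangeable given $\bY'$, the conditional
probability that $Z_i'=1$ is then $\frac12$. Also, $B_i$ is independent of
$(m,\tm,\bZ')$. Hence
\begin{equation}
\bE\{\Delta\}=\left(1-\frac pt\right)\sum_{i=1}^n\Pr\{x_{\tm,i}\ne x_{m,i}\}.
\end{equation}
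Each probability in this sum is twice the minimum mean square error of $x_{m,i}$
given $\bY'$. The estimator $t+(1-2t)Y_i'$ has mean square error $t(1-t)$,
whatever the distribution of $x_{m,i}$. Therefore
$\bE\{\Delta\}\le2n(1-t)(t-p)$, and (\ref{jensen}) gives
$E\le2(1-t)(t-p)\Lambda$. Letting $t\downarrow\delta$ completes the proof of
(\ref{bsc}).

{\it The low--noise limit.} Suppose that two messages of an expurgated code have
codewords at distance $k$. The decision region of one of them has probability at
least $(1-4\epsilon)e^{-k\Lambda}$ when the other is sent, and this cannot exceed
$4u$. Hence $\Eue(R)\le d^*(R)\Lambda$.

Conversely, $d^*(R)>0$ by the Gilbert--Varshamov bound. For small $p$, choose $d$
and $\gamma>0$ with $2(p+\gamma)<d<d^*(R)$. Take codes of rate $R$ whose minimum
distance is at least $dn$ for all large $n$. Decode to the codeword within
distance $(p+\gamma)n$ of the output, and erase if there is none. The total error
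probability vanishes. An undetected error requires at least $(d-p-\gamma)n$
crossovers, so $u\le2^np^{(d-p-\gamma)n}$. Thus
\begin{equation}
[d^*(R)-p]\ln\frac1p-\ln2\le\Eue(R)\le d^*(R)\ln\frac{1-p}{p},
\end{equation}
and (\ref{lownoise}) follows.

\end{document}
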